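\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[super]{cite}
\newcommand{\E}{\mathrm{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\neff}{n_{\rm eff}}

\begin{document}

\title{Balance Can Be Relaxed to an Inequality in\\
Weighted Monte Carlo Simulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\bf Abstract}
\end{center}
\begin{quote}
The balance condition is more than a weighted Monte Carlo simulation
needs. We show that if the moves deliver at least the weight that an
ergodic, balanced matrix would deliver, then the error is controlled by
the observed effective sample size, wherever the surplus goes. We use
this result to settle the convergence of type-R and type-M dynamic
weighting on a finite state space. With ergodic proposals, the method
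converges in probability, yet almost every individual run fails to
converge to the Boltzmann distribution. When the weight factors are path
dependent, the largest error between steps $n$ and $2n$ has exact order
$\log\log n/\log n$.
\end{quote}

A Monte Carlo method is usually justified by an invariance property.
Manousiouthakis and Deem showed that a finite, regular Markov chain
converges to the Boltzmann distribution if and only if it satisfies the
balance condition, that is, leaves this distribution
invariant.\cite{MD} The corresponding theory for general state spaces
was given by Tierney.\cite{Tierney} The freedom to violate detailed
balance has since led to new algorithms,\cite{BKW,SuwaTodo} and the
convergence of sequential updating has been made
quantitative.\cite{GM,KJQ,BR} All of these results keep balance as an
exact equation. So do umbrella sampling\cite{TV} and its modern
generalizations,\cite{LSZ} in which a chain is balanced with respect to
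a modified distribution and a fixed weight function undoes the
modification.

Methods in which the weight is itself a dynamical variable lie outside
this theory. The best known is the dynamic weighting method of Wong and
Liang, whose type-R moves cross energy barriers at the cost of a change
in weight.\cite{WL} This method was the main example, beyond sequential
updating, that the balance theorem was said to validate.\cite{MD} The
theorem does not apply to it, however. The pair of configuration and
weight takes infinitely many values, and what the moves preserve is only
the mean weight in each configuration, up to a common factor. We will
see that such invariance does not ensure correct sampling. The closest
earlier work is that of Liu, Liang, and Wong,\cite{LLW} who used renewal
theory to study the weights, chiefly for a related move called type Q.
The picture of heavy-tailed weights and logarithmically slow convergence
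in probability is theirs, and population methods were later introduced
to control the weights.\cite{Liang} A type-R rejection roughly
\emph{squares} the weight, and it turns out that these rare events
change the tail. To our knowledge, neither the rate of convergence nor
the behavior of a single run has been determined for type-R moves.

Here we show that the balance equation can be replaced by an inequality.
A weighted simulation is valid if 1) its moves deliver, on average, at
least the weight prescribed by a balanced matrix, 2) that matrix is
ergodic, and 3) the effective sample size outgrows an iterated
logarithm. The surplus weight may depend on the whole history of the run
and need not preserve any distribution. Apart from the iterated
logarithm, the third requirement is also necessary when the total weight
diverges. We then determine the mode of convergence for every sweep of
type-R and type-M moves with ergodic proposals, and the exact rate
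whenever the weight factors are path dependent.

We begin by writing down the one-sided balance condition and the dynamic
weighting moves. Two theorems are then stated. We explain them
heuristically before giving the formal proofs, and we close with some
consequences and counterexamples.

Consider a system with finitely many states, at least two, and with a
Boltzmann distribution ${\bf x}^*$ whose components are positive. A
weighted simulation starts from a given state $\sigma_0$ and weight
$w_0$ and produces states $\sigma_n$ and weights $w_n>0$. We write
$\E_n$ for the expectation conditional on the run up to step $n$. The
Boltzmann average $\langle f\rangle=\sum_i f_ix_i^*$ is estimated by
\begin{equation}\label{est}
\bar f_n=\frac1{S_n}\sum_{t=0}^n w_tf_{\sigma_t}\ ,\qquad
S_n=\sum_{t=0}^n w_t\ .
\end{equation}
The effective sample size\cite{Kish} after $n$ steps is
\begin{equation}
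\neff=S_n^2/Q_n\ ,\qquad Q_n=\sum_{t=0}^n w_t^2\ .
\end{equation}
We denote by ${\bf p}_n$ the normalized, weighted histogram of the
configurations, and by $\varepsilon_n=\|{\bf p}_n-{\bf x}^*\|_1$ its
error.

Let $A$ be a non-negative matrix with $A{\bf x}^*={\bf x}^*$. We require
$A$ to be ergodic, which means that for each $i$ and $j$ there is an $m$
with $[A^m]_{ij}>0$. It need not be regular, and its columns need not
sum to unity. The simulation satisfies \emph{one-sided balance} if, for
some such $A$ and some constant $C_0$,
\begin{equation}\label{osb}
\E_n\big[\min(w_{n+1},C_0w_n)\,\one\{\sigma_{n+1}=i\}\big]
\ \ge\ A_{i\sigma_n}w_n\qquad\forall i,\ \forall n\ .
\end{equation}
The minimum does not restrict the weights. It says only that the
required weight must be delivered without the help of rare, very large
jumps.

By the Perron--Frobenius theorem, the eigenvalue 1 of $A$ is simple, and
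there is a positive vector ${\bf h}$ with $A^\top{\bf h}={\bf h}$. The
two equations
\begin{equation}\label{poisson}
[A^\top{\bf g}]_j-g_j=\pm\,(f_j-\langle f\rangle)
\end{equation}
are solvable, because their right sides are orthogonal to ${\bf x}^*$.
Adding a multiple of ${\bf h}$ makes each solution non-negative. We fix
two such solutions and let $\Gamma$ be their largest component.

Our first theorem bounds the error of any simulation that satisfies
Eq.~(\ref{osb}). \emph{For each $0<\delta<1$, with probability at least
$1-\delta$ and simultaneously for all $n$,}
\begin{equation}\label{thm1}
|\bar f_n-\langle f\rangle|\le 2C_0\Gamma\sqrt{\frac{\Lambda_n}{\neff}}\ ,
\qquad
\Lambda_n=\log\frac2\delta+2\log\Big(2+\log_2\frac{Q_n}{w_0^2}\Big)\ .
\end{equation}
\emph{In particular, $\varepsilon_n\to0$ on almost every run for which
$\neff/\Lambda_n\to\infty$. Conversely, on any run with $S_n\to\infty$,
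convergence of $\varepsilon_n$ to zero requires $\neff\to\infty$.}

We next define the moves of Wong and Liang.\cite{WL} Each move has a
proposal matrix $T$, where $T_{ij}$ is the probability of proposing $i$
from $j$. A type-M move is an ordinary Monte Carlo step, such as a
complete Metropolis update. It has $T{\bf x}^*={\bf x}^*$, always goes
to the state drawn from $T$, and leaves the weight unchanged. For this
move we set $a_{ij}=1$. A type-R move may use any $T$ for which
$T_{ij}>0$ implies $T_{ji}>0$. For this move we set
$a_{ij}=x_i^*T_{ji}/(x_j^*T_{ij})$. With $r=a_{ij}w$ and a fixed
threshold $\theta>0$, the outcome is
\begin{equation}\label{typeR}
(j,w)\ \longrightarrow\
\begin{cases}
(i,\ r+\theta)&\text{with probability } r/(r+\theta)\ ,\\
(j,\ w(r+\theta)/\theta)&\text{with probability }\theta/(r+\theta)\ .
\end{cases}
\end{equation}
These two outcomes are called acceptance and rejection. We consider a
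sweep of $N$ moves, at least one of type R, repeated in a fixed order.
Every move counts as a step. We assume that the product of the $N$
proposal matrices is ergodic.

For such a sweep, a state will mean a configuration together with a
position in the sweep, and ${\bf x}^*$ is shared equally among the
positions. The error $\varepsilon_n$ still refers to configurations
alone. The proposals now form a single matrix $T$, and we define
$A_{ij}=T_{ij}a_{ij}$. Direct substitution gives $A{\bf x}^*={\bf x}^*$.
No proposal matrix has a zero row or column, so $T$ and $A$ are ergodic.
An acceptance, or a type-M move, delivers mean weight $A_{ij}w$ to state
$i$. Since $w_n\ge\min(w_0,\theta)$, it multiplies the weight by a
bounded factor. The sweep therefore satisfies Eq.~(\ref{osb}), and the
weight carried by rejections is surplus.

We call the sweep \emph{path independent} if the product of the $a_{ij}$
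around every closed loop of allowed proposals is unity, and \emph{path
dependent} otherwise. A single type-R move with symmetric, ergodic
proposals is path independent. It becomes path dependent when alternated
with a type-M move that includes null moves and can change the energy.

Our second theorem holds for every such sweep and every initial state
and weight. \emph{The error $\varepsilon_n$ tends to zero in
probability, but there is a constant $c>0$ such that}
\begin{equation}\label{nostrong}
\limsup_{n\to\infty}\varepsilon_n\ge c\qquad\text{with probability one.}
\end{equation}
\emph{For a path-independent sweep,
$\varepsilon_n\sqrt{n/\log\log n}$ is bounded in probability. For a
path-dependent sweep and each $\delta>0$, there is a constant $M$ such
that, for all large $n$ and with probability at least $1-\delta$,}
\begin{equation}\label{rate}
\frac1M\,\frac{\log\log n}{\log n}\ \le\
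\max_{n\le t\le2n}\varepsilon_t\ \le\ M\,\frac{\log\log n}{\log n}\ .
\end{equation}

A heuristic argument shows where these results come from. Measure weight
in units of ${\bf h}$, by setting $z_t=h_{\sigma_t}w_t$. The matrix $A$
conserves $z$ on average. Surpluses are all positive, so they cannot
cancel, and their total can exceed the current value of $z$ only by a
statistical fluctuation. Both quantities are of order $\sqrt{Q_n}$ at
most. The histogram thus satisfies the balance equation up to a relative
error $\sqrt{Q_n}/S_n$, which is the content of Eq.~(\ref{thm1}). For a
path-dependent sweep, let $U(v)$ be the mean weight found at values of
$\log z$ below $v$. Acceptances carry mean weight upward in $\log z$ at
a constant speed, while rejections deposit a copy of it at $2\log z$. We
expect, then, that $U'(v)$ is proportional to $U(v/2)$, which makes
$U'/U$ of order $(\log v)/v$. In $n$ steps, the total weight is about
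$nU(\log n)$ and the largest weight is about $nU'(\log n)$. Their ratio
is the rate in Eq.~(\ref{rate}).

We turn to the formal proof of the first theorem. Converting a time
average into a martingale by an equation such as (\ref{poisson}) is
standard for Markov chains.\cite{GO} The additional point here is that a
non-negative solution allows the surplus to be discarded. We also need a
bound that is uniform in time, which we obtain by the usual division
into geometric scales.\cite{DR,HRMS}

Let $X_n$ be a martingale with $X_0=0$. Suppose that, given the run up
to step $t$, the increment $X_{t+1}-X_t$ lies in an interval of length
$\ell_t$, where $\ell_0>0$. Put $V_n=\sum_{t=0}^n\ell_t^2$. Hoeffding's
lemma states that $\E_t\,e^{-s(X_{t+1}-X_t)}\le e^{s^2\ell_t^2/8}$, so
$\exp(-sX_n-s^2V_{n-1}/8)$ is a supermartingale that starts at unity. It
ever exceeds $e^x$ with probability at most $e^{-x}$. Outside that
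event, $-X_n\le sV_n/8+x/s$ for all $n$. For $m=1,2,\ldots$ we take
$x_m=\log[2m(m+1)/\delta]$ and $s_m^2=8x_m/(2^m\ell_0^2)$. The
exceptional probabilities sum to $\delta/2$. Using the $m$ for which
$2^{m-1}\le V_n/\ell_0^2<2^m$ gives $-X_n\le\sqrt{x_mV_n}$. Hence, with
probability at least $1-\delta/2$,
\begin{equation}\label{mart}
-X_n\le\Big\{V_n\Big[\log\frac2\delta
+2\log\Big(2+\log_2\frac{V_n}{\ell_0^2}\Big)\Big]\Big\}^{1/2}
\qquad\forall n\ .
\end{equation}

We may assume that $f$ is not constant. Take the solution ${\bf g}$ of
Eq.~(\ref{poisson}) with the upper sign, let
$u_{t+1}=\min(w_{t+1},C_0w_t)$, and define
\[
X_{t+1}-X_t=u_{t+1}g_{\sigma_{t+1}}-\E_t[u_{t+1}g_{\sigma_{t+1}}]\ .
\]
Because ${\bf g}$ is non-negative, Eq.~(\ref{osb}) gives
\begin{equation}
w_t(f_{\sigma_t}-\langle f\rangle)
\le\E_t[u_{t+1}g_{\sigma_{t+1}}]-w_tg_{\sigma_t}\ .
\end{equation}
For $t<n$ we bound the expectation by
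$w_{t+1}g_{\sigma_{t+1}}-(X_{t+1}-X_t)$, and for $t=n$ we bound it by
$C_0\Gamma w_n$. The sum telescopes, leaving
\begin{equation}\label{basic}
S_n(\bar f_n-\langle f\rangle)\le C_0\Gamma w_n-X_n\ .
\end{equation}
Equation (\ref{mart}) applies with $\ell_t=C_0\Gamma w_t$, and
$w_n\le\sqrt{\Lambda_nQ_n}$. Repeating the argument with the lower sign
proves Eq.~(\ref{thm1}). Since $\delta$ is arbitrary, the statement
about almost every run follows.

For the converse, observe that
$S_n({\bf p}_n-{\bf x}^*)-S_{n-1}({\bf p}_{n-1}-{\bf x}^*)$ equals $w_n$
times the difference between a point mass and ${\bf x}^*$. Therefore
\begin{equation}\label{spike}
\varepsilon_{n-1}+\varepsilon_n\ge2(1-x^*_{\max})\,w_n/S_n\ ,
\end{equation}
where $x^*_{\max}<1$ is the largest probability of a configuration. If
$\varepsilon_n\to0$, then $w_n/S_n\to0$. If also $S_n\to\infty$, then
$1/\neff\le\max_{t\le n}w_t/S_n\to0$. The first theorem is established.

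We now prove the second theorem. From here on, $c$ and $C$ denote
positive constants that may change from line to line and that depend
only on the moves and the initial condition. We write $\asymp$ for
equality up to such constants. We use the conditional Borel--Cantelli
lemma in two forms.\cite{HH} With probability one, a sequence of events
occurs infinitely often if and only if their probabilities, each
conditional on the past, have an infinite sum. With probability one, a
sequence of non-negative variables has a finite sum whenever their
conditional means do.

Scale ${\bf h}$ so that $z_t\ge1$ always. For allowed proposals, define
\begin{equation}
\rho_{ij}=a_{ij}h_i/h_j\ ,\qquad P_{ij}=T_{ij}\rho_{ij}\ .
\end{equation}
The matrix $P$ is ergodic, and its columns sum to unity. We call its
invariant distribution ${\bf q}$. A type-M move sends $z$ to
$\rho_{ij}z$, and an acceptance sends it to $\rho_{ij}z+\theta h_i$. A
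type-R move is rejected with probability $\asymp1/z$, and the new value
is then $\asymp z^2$. Path independence is equivalent to $\rho_{ij}=1$
for all allowed proposals. Indeed, the loop condition says that
$a_{ij}=h'_j/h'_i$ for some positive vector ${\bf h}'$. Such a vector
satisfies $A^\top{\bf h}'={\bf h}'$ and so is proportional to ${\bf h}$.

Suppose first that the sweep is path independent. Choose a level above
which a rejection at least doubles $z$. Below this level, each type-R
move is rejected with probability at least $c$, and each rejection
multiplies $w$ by at least $1+c$. The level is therefore passed in a
finite time. Thereafter $z$ never decreases, and it gains at least $c$
in each sweep. Thus $z_t\ge ct$ for all sufficiently large $t$, with
probability one.

It follows that, for $\delta<1/2$, a rejection occurs between steps
$(1-\delta)n$ and $n$ with probability at most $C\delta+o(1)$. If none
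occurs, then $z_t\ge z_n-Cn$ in this interval. Together with
$z_t\ge ct$, this gives $z_t\ge cz_n$ there, and so
$\neff\ge S_n/\max_{t\le n}w_t\ge c\delta n$. Also, a rejection from a
value $z>n^2$ occurs by step $n$ with probability at most $C/n$.
Otherwise, all weights up to step $n$ are at most $Cn^4$, and
$\Lambda_n=O(\log\log n)$. Equation (\ref{thm1}) now gives the stated
bound on $\varepsilon_n$. If there were only finitely many rejections,
$z_t$ would grow at most linearly, and the conditional probabilities of
rejection would have an infinite sum. Rejections therefore occur
infinitely often. At each late one,
$S_t\le Ctz_t\le Cz_t^2\le Cw_{t+1}$, and Eq.~(\ref{spike}) gives
Eq.~(\ref{nostrong}).

Suppose for the rest of the proof that the sweep is path dependent. Our
first task is to cut the run into cycles. By Jensen's inequality, the
columns of the ergodic matrix $T_{ij}\sqrt{\rho_{ij}}$ sum to at most
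unity, and at least one sums to less. Its Perron eigenvalue $\lambda$ is
therefore less than unity. Let $\phi_j>0$ be the left eigenvector, with
$\max_j\phi_j=1$. The added term $\theta h_i$ and the rejections each
contribute at most a constant to the mean of $\sqrt z$, so
\begin{equation}\label{drift}
\E_t\big[\phi_{\sigma_{t+1}}\sqrt{z_{t+1}}\big]
\le\lambda\,\phi_{\sigma_t}\sqrt{z_t}+C\ .
\end{equation}
In particular, $\E\sqrt{z_t}$ is bounded. Choose $Z_0\ge z_0$ so large
that the right side is at most $(\phi_{\sigma_t}-c)\sqrt{z_t}$ whenever
$z_t>Z_0$.

If the move made from state $j$ is of type R, let $j^+$ be the state
reached on rejection, and put $\beta_j=h_{j^+}/h_j$. Otherwise, put
$\beta_j=0$. Choose $t_0$ so that $\beta_{\sigma_t}$ sums to at least
$2Z_0$ over any $t_0$ consecutive steps. The first cycle starts at step
0. Each later cycle starts at the first step, at least $t_0$ steps after
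the previous start, at which $z\le Z_0$. If $t$ is a stopping time and
$\tau$ is the first start of a cycle after $t$, summing
Eq.~(\ref{drift}) gives
\begin{equation}\label{lyap}
\E_t\sum_{s=t}^{\tau-1}\sqrt{z_s}\le C\sqrt{z_t}\ ,
\end{equation}
since the constant in Eq.~(\ref{drift}) matters in at most $t_0$ steps.
The cycles thus have bounded mean length. They are not independent, and
so all of our estimates will be uniform in the starting point of the
cycle.

Consider one cycle, condition on the past, and number its steps
$0,\ldots,\tau-1$. Let $y=\log z$. For a function $\Phi$ of the state
and weight, let $\nu[\Phi]$ be the expected sum of $\Phi$ over the
cycle. A condition inside the brackets stands for its indicator. For
$v\ge0$ define
\begin{equation}
\begin{gathered}
F_j(v)=\nu[z;\ \sigma=j,\ y\le v]\ ,\qquad F=\sum_jF_j\ ,\qquad
B=\sum_j\beta_jF_j\ ,\\
D(v)=e^v\,\nu[y>v]\ ,\qquad U(v)=\nu[\min(z,e^v)]=F(v)+D(v)\ .
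\end{gathered}
\end{equation}
The function $U$ is non-decreasing and locally Lipschitz, with $U'=D$
almost everywhere. It satisfies $1\le U(v)\le Ce^v$, and
$U(v+s)\le e^sU(v)$ for $s\ge0$.

We study these functions by weighting each step with $z$. This is the
exponential change of measure familiar from the renewal theory of random
products.\cite{LLW,Kesten,Goldie} Equation (\ref{typeR}) gives the exact
relation
$\E_t[z_{t+1}\psi(\sigma_{t+1},y_{t+1})]
=z_t(\cP\psi+\cJ\psi)(\sigma_t,y_t)$, where
\begin{equation}
\cP\psi(j,y)=\sum_iP_{ij}\,\psi(i,y+\Delta_{ij})\ ,\qquad
\cJ\psi(j,y)=\beta_j\sum_iT_{ij}\,\psi(j^+,2y+\zeta_{ij})\ .
\end{equation}
For a type-M move, $\Delta_{ij}=\log\rho_{ij}$ and $\cJ\psi=0$. For a
type-R move, $\Delta_{ij}=\log\rho_{ij}+\log(1+\theta/r)$ and
$\zeta_{ij}=\log[\beta_j(r+\theta)/(\theta z)]$. Thus
$0\le\Delta_{ij}-\log\rho_{ij}\le C/z$, and there is a constant $L$ that
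bounds all $|\Delta_{ij}|$ and $|\zeta_{ij}|$. Summing over the cycle
yields
\begin{equation}\label{id}
\nu[z(\cP\psi+\cJ\psi-\psi)]
=\E[z_\tau\psi(\sigma_\tau,y_\tau)]-z_0\psi(\sigma_0,y_0)\ .
\end{equation}
Equation (\ref{lyap}) justifies the summation whenever $\sqrt z\,\psi$
is bounded, as it is for every $\psi$ used below. The right side has
modulus at most $2Z_0\sup|\psi|$, and at most $Z_0$ if $0\le\psi\le1$.

To bound $D$ from above, take $\psi=\min(1,\phi_je^{(v-y)/2})$. Then
$\cP\psi\le\min(1,\lambda\phi_je^{(v-y)/2})$. Hence $z(\psi-\cP\psi)$ is
non-negative everywhere and is at least $ce^v$ when $y>v$. Moreover,
$z\cJ\psi\le C\min(z,e^{v/2})$. Equation (\ref{id}) gives the first of
the bounds
\begin{equation}\label{up}
D(v)\le CU(v/2)\ ,\qquad
F(v+L)-F(v-L)\le e^{2L}D(v-L)\le CU(v/2)\ ,
\end{equation}
and the second follows for $v\ge L$.

To bound $D$ from below, note that $B(v)\ge2Z_0$ for large $v$. This
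holds by the choice of $t_0$, because $z$ is bounded during the first
$t_0$ steps. For $\psi=\one\{y\le v+L\}$ we have
$\psi-\cP\psi\le\one\{v<y\le v+L\}$ and
$\cJ\psi\ge\beta_j\one\{y\le v/2\}$. For large $v$, then,
\begin{equation}\label{flux}
F(v+L)-F(v)\ge B(v/2)-Z_0\ge B(v/2)/2\ .
\end{equation}
It remains to compare $B$ with $U$. The choice
$\psi=\one\{\sigma=i,\ y\le v\}$ gives $P_{ij}F_j(v-L)\le F_i(v)+Z_0$.
Every state leads to a type-R move within $N$ steps, and so
$F(v-NL)\le CB(v)$ for large $v$. Next, $U(v/2)\le F(v)+e^{-v/2}D(v)$.
By Eq.~(\ref{up}), this implies $U(v/2)\le2F(v)$, and hence
$U(v)\le CF(v)$, for large $v$. Therefore
$U(v)\le e^{NL}U(v-NL)\le CB(v)$. Combining this with Eqs.~(\ref{up})
and (\ref{flux}), we find for large $v$ that
\begin{equation}\label{two}
cU(v/2)\le F(v+L)-F(v)\le e^LD(v)\le CU(v/2)\ .
\end{equation}

The relation $U'(v)\asymp U(v/2)$ forces $U$ to grow quickly. Let
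$\omega=U(v/2)/U(v/4)$. Integrating $U'(s)\ge cU(s/2)$ over $[v/2,v]$
gives $U(v)\ge c(v/\omega)U(v/2)$. On the other hand, $U'\le CU(v/4)$ on
$[0,v/2]$, so $U(s/2)\ge U(v/2)/2$ for those $s$ in $[v/2,v]$ with
$v-s\le c\omega$. Integrating over these $s$ alone gives
$U(v)\ge c\min(\omega,v)U(v/2)$. Whatever the value of $\omega$, one of
the two bounds shows that
\begin{equation}\label{sqrt}
U(v/2)\le Cv^{-1/2}U(v)\ .
\end{equation}

We can now derive an asymptotically exact equation for $U$. Fix $j$.
Since $P$ is ergodic, there are numbers $\chi_i$ with
$\sum_iP_{ik}\chi_i-\chi_k=\one\{k=j\}-q_j$ for all $k$. For
$\psi=\chi_\sigma\one\{y\le v\}$, the function $\cP\psi-\psi$ is bounded
and equals $(\one\{\sigma=j\}-q_j)\one\{y\le v\}$ outside the window
$v-L<y\le v+L$. Also, $|\cJ\psi|\le C\one\{2y\le v+L\}$. Equations
(\ref{id}) and (\ref{up}) give
\begin{equation}\label{equi}
F_j(v)=q_jF(v)+O(U(v/2))=q_jU(v)+O(U(v/2))\ ,
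\end{equation}
which is trivially true for $0\le v\le L$ as well. Next take
$\psi=\max(v-y,0)$, and put $d_j=\sum_iT_{ij}\rho_{ij}\log\rho_{ij}$.
Then
\begin{align*}
\psi-\cP\psi&=d_j\one\{y\le v\}+O(1/z)+O(\one\{v-L<y\le v+L\})\ ,\\
\cJ\psi&=\beta_j\max(v-2y,0)+O(\one\{2y\le v+L\})\ ,
\end{align*}
and Eq.~(\ref{id}) becomes
\begin{equation}\label{ramp}
\sum_jd_jF_j(v)=\int_0^vB(s/2)\,ds+O(v+U(v/2))\ .
\end{equation}
By Jensen's inequality, the $d_j$ are non-negative and not all zero. We
may therefore define $\kappa=\sum_jq_j\beta_j/\sum_jq_jd_j>0$. We insert
Eq.~(\ref{equi}) into both sides of Eq.~(\ref{ramp}). All of the errors
are $O(U(v/2))$, since Eq.~(\ref{two}) implies
$v\le\int_0^vU(s/4)\,ds\le CU(v/2)$. In view of Eq.~(\ref{sqrt}),
\begin{equation}\label{panto}
U(v)=\big[1+O(v^{-1/2})\big]\,\kappa\int_0^vU(s/2)\,ds\ .
\end{equation}

We compare $U$ with the function
\begin{equation}\label{G}
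G(v)=\sum_{m=0}^\infty\frac{(\kappa v)^m}{m!\,2^{m(m-1)/2}}\ ,\qquad
G'(v)=\kappa\,G(v/2)\ ,
\end{equation}
which arises in the work of Mahler and de Bruijn on
partitions.\cite{Mahler,deBruijn} Since $G(0)=1$ and $G(v)\ge\kappa v$,
this function also satisfies Eq.~(\ref{panto}). For large $m$, the
supremum and infimum of $U/G$ on $[0,2^m]$ therefore change by factors
$1+O(2^{-m/2})$ when $m$ is increased by one. The product of these
factors converges. On any fixed interval, $U/G$ is bounded above and
below because $1\le U\le Ce^v$. Together with Eq.~(\ref{two}), this
proves that
\begin{equation}\label{cycle}
U(v)\asymp G(v)\ ,\qquad D(v)\asymp F(v+L)-F(v)\asymp G'(v)
\end{equation}
for large $v$. The upper bounds hold for all $v\ge0$.

The growth of $G$ is easily found. The ratio of term $m+1$ to term $m$
in Eq.~(\ref{G}) is $\kappa v/[(m+1)2^m]$, which at least halves each
time $m$ increases. The terms thus decay geometrically on both sides of
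the largest, whose index is asymptotic to $\log_2v$. As $vG'/G$ is the
mean index,
\begin{equation}\label{logder}
G'(v)/G(v)\sim(\log_2v)/v\ .
\end{equation}
Consequently, $\log G(v)$ and $\log G'(v)$ are $O(\log^2v)$, and a shift
of $v$ by $O(\log^2v)$ changes $G$ and $G'$ by factors $1+o(1)$.

We next restate Eq.~(\ref{cycle}) in terms of probabilities. For large
$K$, let $Y_K$ be the sum of $\min(z_t,K)$ over a cycle, and put
$\alpha(K)=G'(\log K)/K$. Conditional on the past,
\begin{equation}\label{three}
\E\,Y_K\asymp G(\log K)\ ,\qquad
\E\,Y_K^2\le CK^2\alpha(K)\ ,\qquad
\Pr(\text{the cycle contains some }z_t>K)\asymp\alpha(K)\ .
\end{equation}
The first relation is $U\asymp G$. For the second, we expand the square,
bound the later factor in each product by $\sqrt{Kz_s}$, and use
Eq.~(\ref{lyap}). This gives
$\E\,Y_K^2\le C\sqrt K\,\nu[\sqrt z\min(z,K)]$. We then integrate the
tail bound $\nu[z>x]\le CG'(\log x)/x$, using the monotonicity of $G'$
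for $x\le K$ and $G'(\log x)\le C(x/K)^{1/4}G'(\log K)$ for $x>K$. The
same tail bound gives the upper half of the third relation. For the
lower half, Eq.~(\ref{cycle}) shows that the mean number of steps with
$K<z\le e^LK$ is at least $c\alpha(K)$. Equation (\ref{lyap}), applied
at the first such step, shows that this mean is at most $C$ times the
probability that there is one.

The upper bound in Eq.~(\ref{rate}) follows from these estimates. Let
$K_n=nG'(\log n)$. For fixed $M$, we have
$\log(M^{\pm1}K_n)=\log n+O((\log\log n)^2)$, so $G$ and $G'$ at these
points may be replaced by their values at $\log n$. Steps $0$ through
$2n$ lie in the first $2n+1$ cycles. By Eq.~(\ref{three}), some
$z_t>MK_n$ occurs among them with probability at most $C/M$. Stop the
martingale of Eq.~(\ref{basic}) at the first such step. Its variance at
step $2n$ is then at most
\[
C\,\E\sum_{t\le2n}\min(z_t,MK_n)^2\le Cn(MK_n)^2\alpha(MK_n)\le CMK_n^2\ .
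\]
We apply Doob's maximal inequality and Eq.~(\ref{basic}), with both
signs, to the indicator of each configuration. This shows that
$K_n^{-1}\max_{t\le2n}S_t\varepsilon_t$ is bounded in probability.

We also need a lower bound on $S_n$. By Markov's inequality, the first
$\lfloor\delta n\rfloor$ cycles end by step $n$ with probability at
least $1-C\delta$. Their sums $Y_K$, with $K=n$, have conditional means
of at least $cG(\log n)$. The total deviation from these means has
variance at most $Cn^2G'(\log n)=o(n^2G(\log n)^2)$. Hence
$S_n\ge c\delta nG(\log n)$ with probability at least $1-C\delta-o(1)$.
Dividing, and using Eq.~(\ref{logder}), we obtain the upper bound in
Eq.~(\ref{rate}).

For the lower bound, the cycle in progress at step $n$ has bounded mean
remaining length, by Eq.~(\ref{lyap}) and the bound on $\E\sqrt{z_n}$.
The next $\lfloor\delta n\rfloor$ cycles therefore end by step $2n$ with
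probability at least $1-C\delta-o(1)$. Each contains some $z_t>K_n/M$
with conditional probability at least $cM/n$. The probability that none
does is at most $e^{-c\delta M}+o(1)$. Moreover, $S_{2n}/[nG(\log n)]$
is bounded in probability, by the first and third relations in
Eq.~(\ref{three}) with $K=MK_n$. We take $\delta$ small and then $M$
large, and apply Eq.~(\ref{spike}) at a step with $z_t>K_n/M$. This
gives the lower bound in Eq.~(\ref{rate}).

Only Eq.~(\ref{nostrong}) remains. It is an analog of the failure of the
strong law for independent variables of infinite mean.\cite{CR} Let
$H_m$ be the sum of all $z_t$ before cycle $m$, so that $H_m\ge m-1$.
Apply Eq.~(\ref{three}) to cycle $m$ with $K=H_m$, and write $Y^{(m)}$
for the corresponding truncated sum. The conditional probability that
$Y^{(m)}>MH_m$ is at most $C\alpha(H_m)/M^2$. For a large fixed $M$,
then, the cycle has $Y^{(m)}\le MH_m$ and contains some $z_t>H_m$ with
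conditional probability at least $c\alpha(H_m)$. At the first such step,
$\sum_{s\le t}z_s\le(M+2)z_t$. By Eq.~(\ref{spike}) and the
Borel--Cantelli lemma, it suffices to show that
$\sum_m\alpha(H_m)=\infty$ with probability one.

Consider the event that this sum is finite. On this event, almost
surely, only finitely many cycles contain some $z_t>H_m$, and so
$H_{m+1}-H_m=Y^{(m)}$ for large $m$. Since $G(v)\le CvG'(v)$ for large
$v$, the conditional mean of $Y^{(m)}/(H_m\log H_m)$ is at most
$C\alpha(H_m)$. It follows that
\[
\sum_m\frac{H_{m+1}-H_m}{H_m\log H_m}<\infty\ ,
\]
where the sum is over large $m$. But this sum dominates the divergent
integral $\int^\infty dx/(x\log x)$. The event therefore has probability
zero, and the second theorem is established.

These theorems have several consequences. When all weights equal unity,
Eq.~(\ref{osb}) makes each column sum of $A$ at most unity, and
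$A{\bf x}^*={\bf x}^*$ then forces equality throughout. We recover an
ordinary balanced Markov chain, and Eq.~(\ref{thm1}) reduces to a bound
of a known kind on its time averages.\cite{GO,HRMS} It is the weights
that make the inequality weaker than the equation. The designer of a
weighted method need check the inequality only for the accepted moves.
For example, the type-Q move accepts with probability $\min(1,r/\theta)$
and assigns the weight $\max(r,\theta)$.\cite{LLW} The product of these
two numbers is $r$. The move therefore satisfies Eq.~(\ref{osb}) for any
treatment of rejections that keeps the weights bounded below. The same
error bound covers type-R moves whose threshold is tuned from the past
of the run, provided that $0<\theta_n\le Cw_n$.

Invariance of the weighted distribution, in contrast, is not sufficient.
Take two states with $x_1^*=x_2^*=1/2$, and let $w_0=2$. From weight
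$w$, go to state 1 with weight $w+1$ with probability $2/3$. Otherwise
go to state 2, with weight $(w+1)(w^2+1)$ with conditional probability
$w^{-2}$ and weight $w+1$ if not. Each state receives mean weight
$2(w+1)/3$, so the weighted distribution is exactly correct after every
step. Since $w_n>n$, however, the large weight is assigned only finitely
often. The histogram converges with probability one to $(2/3,1/3)$.

Even for the moves of Wong and Liang, it is the proposals that must be
ergodic. Consider an Ising model of $N\ge3$ spins at any temperature,
with a sweep of type-R moves that propose to flip the spins in a fixed
order. Because of rejections, one sweep can lead from any configuration
to any other. The product of the proposal matrices, though, merely
reverses all of the spins. Here $z=w/x^*_\sigma$ increases by at least a
constant at every step. As in the path-independent case, the time since
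the last rejection tends to infinity in probability, and each rejection
produces a weight at least $c$ times the sum of all earlier weights. The
histogram is thus asymptotically carried by the steps since the last
rejection. These steps visit at most $2N$ of the $2^N$ configurations,
and so the simulation does not converge even in probability.

One might hope to cure the slow convergence in Eq.~(\ref{rate}) by a
better choice of surplus, but the effective sample size remains small
for every choice. Consider any simulation satisfying Eq.~(\ref{osb}),
and let $\xi_t=h_{\sigma_{t+1}}u_{t+1}/z_t$. This variable is bounded
and has $\E_t\xi_t\ge1$. Suppose that $\E_t(\xi_t-1)^2\ge c$ whenever
$\sigma_t$ is some fixed state $j$. This holds for a path-dependent
sweep with any thresholds $0<\theta_t\le Cw_t$, since some $\rho_{ij}$
exceeds unity. We claim that for each $n\ge3$, with probability at least
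$1-2\delta$,
\begin{equation}\label{barrier}
\neff\le C\Lambda_n\log^2n\ .
\end{equation}
To see this, let $\gamma=1+1/\log n$ and $Z=\max_{t\le n}z_t$. From
$\xi^\gamma\ge\xi+(\gamma-1)\xi\log\xi$ and
$\xi\log\xi\ge\xi-1+c(\xi-1)^2$, we have
$\E_t\xi_t^\gamma\ge1+c(\gamma-1)\one\{\sigma_t=j\}$. We sum the
inequalities $z_{t+1}^\gamma-z_t^\gamma\ge(\xi_t^\gamma-1)z_t^\gamma$
and use Eq.~(\ref{mart}) with $\ell_t=Cz_t^\gamma$, for which
$V_n/\ell_0^2\le C(Q_n/w_0^2)^2$. The result is
\[
(\gamma-1)\sum_{t<n,\ \sigma_t=j}z_t^\gamma
\le CZ^{\gamma-1}\sqrt{\Lambda_nQ_n}\ .
\]
Values $z_t\ge Z/n$ have $z_t^{\gamma-1}\ge Z^{\gamma-1}/e$, and the
other values sum to at most $Z\le C\sqrt{Q_n}$. The total weight
recorded in state $j$ is thus at most $C\sqrt{\Lambda_nQ_n}\,\log n$. By
Eq.~(\ref{thm1}), it is at least $x_j^*S_n-C\sqrt{\Lambda_nQ_n}$, and
Eq.~(\ref{barrier}) follows.

Our results have definite limits. They concern one walker on a finite
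state space and the plain weighted average of Eq.~(\ref{est}). They do
not cover truncated estimators\cite{WL,LLW} or populations of
walkers.\cite{Liang} The constants depend on the system, and the lower
bound in Eq.~(\ref{rate}) concerns the largest error in an interval
rather than the error at one prescribed step.

To summarize, a weighted Monte Carlo simulation need satisfy balance
only as an inequality, and its error is then governed by an effective
sample size that can be read from the run. It is this inequality, rather
than invariance of the weighted distribution, that makes dynamic
weighting work. With ergodic proposals, sweeps of type-R and type-M
moves converge in probability but not almost surely. When their weight
factors are path dependent, the rate is $\log\log n/\log n$.

\end{document}
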